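\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the large deviations for\\ intersection local times in critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Castell's large deviations estimates for the $q$-fold self-intersection and mutual intersection local times of the continuous time simple random walk on $\Z^d$, $d\ge3$, at the critical exponent $q=\frac{d}{d-2}$. The upper bound comes from one Lyapunov function for the walk together with its local times, and it holds at every finite time. No isomorphism theorem, Gaussian concentration or heat kernel estimate is used.
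\end{abstract}

\section{Introduction}

\subsection*{Position of the problem}

Consider the random walk $(X_t,t\ge0)$ on $\Z^d$ which starts at $0$ and jumps to each neighbor at rate one. Its generator is $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. For $q>1$, its local times and its $q$-fold self-intersection local time are
\[
l_T(x)=\int_0^T \ind_{\{X_s=x\}}\,ds,\qquad I_T=\sum_{x\in\Z^d}l_T(x)^q .
\]
For integer $q$, we also take $q$ independent copies of the walk, with local times $l_T^{(1)},\dots,l_T^{(q)}$, and study their mutual intersection local time
\[
Q_T=\sum_{x\in\Z^d}\prod_{i=1}^q l_T^{(i)}(x).
\]

The upper tails of these variables have a long history, described in Chen's monograph \cite{Chen} and in K\"onig's survey \cite{Konig}. Their behavior depends on the sign of $q(d-2)-d$. In each regime the hard part is the upper bound, because the Donsker--Varadhan principle bounds from above only the probabilities of compact sets, and the $\ell^q$ norm is not weakly continuous. Table~\ref{table} lists the main methods that have produced sharp constants.

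\begin{table}[ht]
\centering
\caption{Methods for sharp upper bounds}\label{table}
\smallskip
\begin{tabular}{lll}
\hline
Regime & Method & References\\
\hline
$q(d-2)<d$ & decomposition and smoothing & \cite{Chen}\\
 & joint density of the local times & \cite{BK}\\
 & isomorphism theorem & \cite{Laurent12}\\[3pt]
$q(d-2)=d$ & isomorphism theorem & \cite{Castell}\\[3pt]
$q(d-2)>d$ & polynomial moments (for $Q_\infty$) & \cite{CM}\\
 & surgery on paths ($q=2$) & \cite{Asselah}\\
\hline
\end{tabular}
\end{table}

The critical case $q(d-2)=d$ was solved by Castell \cite{Castell}. She folds the walk onto a torus, kills it at an exponential time, and passes to a Gaussian field by Eisenbaum's isomorphism theorem. She then applies Gaussian concentration, estimates the Green function of the torus, and compares the Sobolev constant of the torus with that of $\Z^d$. Laurent \cite{Laurent10} adapted this scheme to critical and supercritical walks with stable jumps. We know of no other proof in the critical case. The proof given here needs none of these steps.

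\subsection*{Main results}

From now on $d\ge3$, $q=\frac d{d-2}$ and $q'=\frac q{q-1}$. Statements about $Q_T$ concern the two cases where $q$ is an integer, namely $(d,q)=(3,3)$ and $(d,q)=(4,2)$. We write $\|\cdot\|_p$ for the $\ell^p$ norm, $\langle\cdot,\cdot\rangle$ for the scalar product of $\ell^2$, and
\[
\|\nabla f\|_2^2=\sum_{x\in\Z^d}\sum_{j=1}^d\bigl(f(x+e_j)-f(x)\bigr)^2 .
\]
This equals $-\langle f,\Delta f\rangle$ when $f$ has finite support. The classical discrete Sobolev inequality (see \cite{Varopoulos}) states that $\|f\|_{2q}\le C\|\nabla f\|_2$ for all $f\in\ell^{2q}(\Z^d)$. Let $C_S(d)$ be its best constant, and set
\begin{equation}\label{kappa}
\kappa=\frac1{C_S^2(d)}=\inf\bigl\{\|\nabla f\|_2^2\,;\ \|f\|_{2q}=1\bigr\}\in\,]0,\infty[ .
\end{equation}

\begin{prop}[Exponential moments]\label{moments}\leavevmode
\begin{enumerate}
\item For $0\le\theta<\kappa$, there is $C=C(d,\theta)<\infty$ such that for every $T>0$,
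\begin{equation}\label{expUB}
E\bigl[e^{\theta I_T^{1/q}}\bigr]\le e^{CT^{1/q}},\qquad
E\bigl[e^{q\theta Q_T^{1/q}}\bigr]\le e^{qCT^{1/q}} .
\end{equation}
\item For $\theta>\kappa$, there is $c=c(d,\theta)>0$ such that for all large $T$,
\begin{equation}\label{expLB}
E\bigl[e^{\theta I_T^{1/q}}\bigr]\ge e^{cT},\qquad
E\bigl[e^{q\theta Q_T^{1/q}}\bigr]\ge e^{qcT} .
\end{equation}
\end{enumerate}
\end{prop}

Taking logarithms and dividing by $b_T$, with $b_T\gg T^{1/q}$ in \eqref{expUB} and $b_T\ll T$ in \eqref{expLB}, gives Proposition~1 of \cite{Castell}. The next statement is Theorem~2 of \cite{Castell}, the main result of that paper.

\begin{theo}[Very large deviations]\label{VLD}
If $T^{1/q}\ll b_T\ll T$, then
\[
\lim_{T\to\infty}\frac1{b_T}\log P[I_T\ge b_T^q]=-\frac1{C_S^2(d)},\qquad
\lim_{T\to\infty}\frac1{b_T}\log P[Q_T\ge b_T^q]=-\frac q{C_S^2(d)} .
\]
\end{theo}

Since \eqref{expUB} is not asymptotic, it also covers deviations of the order of the mean of $I_T$.

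\begin{theo}[Large deviations for $I_T$]\label{LD}
For every $\eta\in\,]0,1[$, there is $y_0=y_0(d,\eta)$ such that for all $y\ge y_0$,
\[
-\kappa y^{1/q}\le\liminf_{T\to\infty}\frac{\log P[I_T\ge Ty]}{T^{1/q}}
\le\limsup_{T\to\infty}\frac{\log P[I_T\ge Ty]}{T^{1/q}}\le-(1-\eta)\kappa y^{1/q}.
\]
\end{theo}

Theorem~3 of \cite{Castell} has the same lower bound, and the upper bound $-y^{1/q}/c(d)$ for $y>c(d)$, where $c(d)$ is an unspecified constant. (Its last relation is printed as an equality, but is described and proved there as an upper bound.) It follows from Theorem~\ref{LD} with $c(d)=\max(y_0(d,1/2),2/\kappa)$.

\subsection*{Sketch of the proof}

All the lower bounds come from one event, on which the local times dominate a multiple of $g^2$, with $g$ almost optimal in \eqref{kappa}. Its probability is estimated by the change of measure of Donsker and Varadhan \cite{DV}. Asking $q$ independent walks to realize this event takes care of $Q_T$.

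For the upper bound, differentiating in time gives
\[
\theta\|l_T\|_q=\int_0^T V_t(X_t)\,dt,\qquad V_t=\theta\Bigl(\frac{l_t}{\|l_t\|_q}\Bigr)^{q-1},\qquad \|V_t\|_{q'}=\theta .
\]
For a fixed potential $V\ge0$ with $\|V\|_{q'}<\kappa$, the Sobolev inequality provides, in any box, a solution $h_V\ge1$ of $\Delta h+Vh=0$. Then $h_V(X_t)\exp(\int_0^tV(X_s)\,ds)$ is a martingale until the walk leaves the box. We keep this expression, but let the potential follow $V_t$.

The key observation is that \emph{$V_t$ increases only at the site occupied by the walk}. Its decrease at the other sites lowers $h_{V_t}$, which works in our favor. Its increase at $X_t$ raises $\log h_{V_t}(X_t)$ at a rate governed by a \emph{diagonal} entry of the Green function of $-\Delta-V_t$, and the Sobolev inequality bounds this entry by $1/(\kappa-\theta)$. The resulting error contains one power of $l_t(X_t)$ fewer than the main term. After a slight regularization of $V_t$ it is absorbed, at a total cost of order $T^{1/q}$.

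Several ingredients are borrowed. Positive test functions and their exponential martingales go back to \cite{DV}. Martingales that depend on both the position and the local times were used by Sabot and Tarr\`es \cite{ST} to prove the Ray--Knight identity, and the generator of this pair is the main tool of Bauerschmidt, Helmuth and Swan \cite{BHS}. Solving an equation with a frozen parameter, then paying for the motion of that parameter, is a familiar device in stochastic approximation and for self-interacting diffusions \cite{MP,BLR}. The reduction of the upper bound for $Q_T$ to that for $I_T$ is taken from \cite{Castell}. What we believe to be new is the Lyapunov function of Lemma~\ref{lyap} and the one-sided estimate behind it.

\subsection*{An open question}

The two bounds of Theorem~\ref{LD} agree to leading order as $y\to\infty$. They do not identify the rate for a fixed $y$, and they say nothing about moderate deviations of $I_T-E[I_T]$. These problems were left open in \cite{Castell}, and we do not settle them.

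\medskip
Section~\ref{secLB} proves \eqref{expLB}, and Section~\ref{secUB} proves \eqref{expUB}. Theorems~\ref{VLD} and~\ref{LD} are deduced in Section~\ref{secLD}.

\section{Exponential moments lower bounds}\label{secLB}

\begin{lemma}\label{lower}
For every $\gamma>\kappa$, there are $M,b_0\in\,]0,\infty[$ such that whenever $b_0\le b\le T/M$,
\begin{equation}\label{tailLB}
P[I_T\ge b^q]\ge e^{-\gamma b},\qquad P[Q_T\ge b^q]\ge e^{-q\gamma b}.
\end{equation}
\end{lemma}

\begin{proof}
Take $f\in\ell^{2q}(\Z^d)$ with $\|\nabla f\|_2^2<\gamma\|f\|_{2q}^2$. For small $\varepsilon>0$, the function $(|f|-\varepsilon)_+$ satisfies the same inequality: its gradient is no larger, and its $\ell^{2q}$ norm tends to $\|f\|_{2q}$ as $\varepsilon\to0$. Its support is finite, so it lies in a box $\Lambda\ni0$. Adding a small multiple of $\ind_\Lambda$ and normalizing, we obtain a function $g$ such that
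\[
g>0\text{ on }\Lambda,\qquad g=0\text{ off }\Lambda,\qquad \|g\|_{2q}=1,\qquad\|\nabla g\|_2^2<\gamma .
\]
Choose $m>1$ with $m\|\nabla g\|_2^2<\gamma$, and set $M=m\|g\|_2^2$.

Let $\tilde P$ be the law of the chain on $\Lambda$ which starts at $0$ and jumps from $x$ to a neighbor $y$ at rate $g(y)/g(x)$. This chain is irreducible, it is reversible with respect to $g^2$, and it leaves $x$ at rate $2d+\Delta g(x)/g(x)$. Along a path the product of the jump rates telescopes. Hence, on paths that stay in $\Lambda$ up to time $t$, the density of $P$ with respect to $\tilde P$ is
\[
D_t=\frac{g(0)}{g(X_t)}\exp\Bigl(\sum_{x\in\Lambda}l_t(x)\frac{\Delta g(x)}{g(x)}\Bigr).
\]
By the ergodic theorem for finite Markov chains, $\tilde P$-almost surely as $b\to\infty$,
\[
\frac{l_{Mb}}b\to mg^2,\qquad\text{and so}\qquad \frac1b\log D_{Mb}\to-m\|\nabla g\|_2^2>-\gamma .
\]
Let $B=\{l_{Mb}(x)\ge bg^2(x)\text{ for all }x\}$. For large $b$, the event $B\cap\{D_{Mb}\ge2e^{-\gamma b}\}$ has $\tilde P$-probability at least $1/2$, and therefore $P[B]\ge e^{-\gamma b}$.

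Now let $T\ge Mb$. On $B$ we have $I_T\ge b^q\sum_xg^{2q}(x)=b^q$. If each of $q$ independent walks realizes $B$, then $Q_T\ge b^q$ in the same way.
\end{proof}

To obtain \eqref{expLB}, take $\kappa<\gamma<\theta$ and apply \eqref{tailLB} with $b=T/M$. This gives both inequalities with $c=(\theta-\gamma)/M$.

\section{Exponential moments upper bounds}\label{secUB}

Throughout this section we fix $0\le\theta<\gamma<\kappa$, a time $T>0$ and a finite box $\Lambda\ni0$.

\medskip\noindent
\textit{Step} 1. \textit{A frozen potential.}

\begin{lemma}\label{frozen}
Let $V:\Lambda\to[0,\infty[$ satisfy $\|V\|_{q'}\le\gamma$. There is a unique $h_V:\Z^d\to\R$ such that
\begin{equation}\label{eqh}
\Delta h_V+Vh_V=0\ \text{ on }\Lambda,\qquad h_V=1\ \text{ off }\Lambda .
\end{equation}
It depends smoothly on $V$, it satisfies $h_V\ge1$ and $h_0=1$, and for all $x,y\in\Lambda$,
\begin{equation}\label{derh}
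\frac{\partial h_V(x)}{\partial V(y)}\ge0,\qquad
\frac{\partial h_V(x)}{\partial V(x)}\le\frac{h_V(x)}{\kappa-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Extend functions on $\Lambda$ by $0$, and let $A$ be the symmetric matrix on $\R^\Lambda$ given by $Af=(-\Delta f-Vf)|_\Lambda$. By \eqref{kappa} and H\"older's inequality,
\begin{equation}\label{coercive}
\langle f,Af\rangle=\|\nabla f\|_2^2-\langle V,f^2\rangle\ge(\kappa-\gamma)\|f\|_{2q}^2 .
\end{equation}
So $A$ is positive definite. The matrix $2d\,\mathrm{Id}-A$ has nonnegative entries, hence so does
\[
G:=A^{-1}=\int_0^\infty e^{-2dt}\,e^{t(2d\,\mathrm{Id}-A)}\,dt .
\]
Applying \eqref{coercive} to $f=G(\cdot,x)$ gives $G(x,x)\ge(\kappa-\gamma)G(x,x)^2$, that is, $G(x,x)\le1/(\kappa-\gamma)$.

Problem \eqref{eqh} reads $A(h_V-1)=V$. Its unique solution is $h_V=1+GV\ge1$, a rational function of $V$ whose denominator $\det A$ does not vanish. Differentiating \eqref{eqh} with respect to $V(y)$ gives $A\,\frac{\partial h_V}{\partial V(y)}=h_V(y)\ind_{\{y\}}$. Thus $\frac{\partial h_V(x)}{\partial V(y)}=G(x,y)h_V(y)$, and \eqref{derh} follows.
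\end{proof}

\noindent
\textit{Step} 2. \textit{The Lyapunov function.}

Let $w(u)=u^q/(1+u)$. This function is $C^1$ on $[0,\infty[$, and
\begin{equation}\label{w}
w(u)=u^{q-1}\frac u{1+u},\qquad 0\le w'(u)\le \frac{q\,u^{q-1}}{1+u}.
\end{equation}
For $l\in[0,\infty[^\Lambda$ and $y\in\Lambda$, define
\[
N(l)=\bigl(T+\|l\|_q^q\bigr)^{1/q},\qquad V_l(y)=\gamma\,\frac{w(l(y))}{N(l)^{q-1}} .
\]
Since $w(u)\le u^{q-1}$ and $(q-1)q'=q$, we have $\|V_l\|_{q'}\le\gamma(\|l\|_q/N(l))^{q-1}\le\gamma$. By Lemma~\ref{frozen}, we may therefore set
\[
F(x,l)=e^{\theta N(l)}\,h_{V_l}(x),\qquad x\in\Z^d .
\]
This function is $C^1$ in $l$. For $x\in\Lambda$, write $\partial_x=\partial/\partial l(x)$ and
\[
\mathcal LF(x,l)=\Delta F(\cdot,l)(x)+\partial_xF(x,l).
\]

\begin{lemma}\label{lyap}
There is $K\in[0,\infty[$, depending only on $d,\theta,\gamma$, such that for all $x\in\Lambda$ and $l\in[0,\infty[^\Lambda$,
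\[
\mathcal LF(x,l)\le K\,T^{1/q-1}F(x,l).
\]
\end{lemma}

\begin{proof}
Write $u=l(x)$ and $N=N(l)$. By \eqref{eqh}, $\Delta F/F=-V_l(x)=-\gamma N^{1-q}w(u)$. Moreover $\partial_xN=N^{1-q}u^{q-1}\ge0$. Since increasing $N$ lowers the potential at every site,
\[
\partial_xV_l(y)\le\gamma N^{1-q}w'(u)\,\ind_{\{y=x\}},\qquad y\in\Lambda .
\]
The chain rule and the two inequalities in \eqref{derh} then give
\[
\partial_x\bigl[h_{V_l}(x)\bigr]=\sum_{y\in\Lambda}\frac{\partial h_V(x)}{\partial V(y)}\Big|_{V=V_l}\,\partial_xV_l(y)\le\frac\gamma{\kappa-\gamma}\,N^{1-q}w'(u)\,h_{V_l}(x).
\]
Adding the three contributions,
\begin{equation}\label{bracket}
\frac{\mathcal LF}F(x,l)\le N^{1-q}\Bigl[\theta u^{q-1}-\gamma w(u)+\frac\gamma{\kappa-\gamma}\,w'(u)\Bigr].
\end{equation}
The bracket is continuous on $[0,\infty[$ and vanishes at $0$. By \eqref{w}, it is equivalent to $(\theta-\gamma)u^{q-1}<0$ as $u\to\infty$. Its supremum $K$ is thus finite and nonnegative. Finally, $N^{1-q}\le T^{1/q-1}$.
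\end{proof}

\noindent
\textit{Step} 3. \textit{End of the proof of Proposition~\ref{moments}.}

Let $\sigma$ be the exit time from $\Lambda$, and put $\tau=\sigma\wedge T$ and $\lambda=KT^{1/q-1}$. Between two jumps of the walk, only the coordinate $l_t(X_t)$ of $l_t$ moves, and it does so at unit speed. Hence $\mathcal L$ is the generator of $(X_t,l_t)$ up to time $\sigma$, where $l_t$ is viewed as a function on $\Lambda$. The function $F$ and its derivatives in $l$ are bounded on $\Z^d\times[0,T]^\Lambda$, so Dynkin's formula applies. With Lemma~\ref{lyap}, it gives
\[
E\bigl[e^{-\lambda\tau}F(X_\tau,l_\tau)\bigr]=F(0,0)+E\int_0^\tau e^{-\lambda t}(\mathcal LF-\lambda F)(X_t,l_t)\,dt\le F(0,0).
\]
As $w(0)=0$ and $h_0=1$, we have $F(0,0)=e^{\theta T^{1/q}}$. Also $F>0$, and $F(X_T,l_T)\ge e^{\theta I_T^{1/q}}$ on $\{\sigma>T\}$ because $h_V\ge1$. Therefore
\[
E\bigl[e^{\theta I_T^{1/q}};\ \sigma>T\bigr]\le e^{\lambda T}F(0,0)=e^{(K+\theta)T^{1/q}} .
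\]
The right-hand side does not depend on $\Lambda$. Letting $\Lambda$ increase to $\Z^d$, we get the first inequality in \eqref{expUB} by monotone convergence, with $C=K+\theta$.

The second follows from the first by independence, since the arithmetic--geometric mean inequality and Minkowski's inequality give
\[
q\,Q_T^{1/q}\le\Bigl\|\sum_{i=1}^ql_T^{(i)}\Bigr\|_q\le\sum_{i=1}^q\bigl\|l_T^{(i)}\bigr\|_q .
\]
This proves Proposition~\ref{moments}.\qed

\begin{Remark}
When $d=4$ and $q=2$, one can take $w(u)=u$, $\gamma=\theta$ and $N(l)^2=a^2+\|l\|_2^2$ with any $a>0$. The bracket in \eqref{bracket} is then the constant $\theta/(\kappa-\theta)$. Step~3 with $a^2=T/(\kappa-\theta)$ yields the explicit bound
\[
E\bigl[e^{\theta\sqrt{I_T}}\bigr]\le\exp\Bigl(2\theta\sqrt{\frac T{\kappa-\theta}}\,\Bigr),\qquad0\le\theta<\kappa,\quad T>0 .
\]
\end{Remark}

\section{Large and very large deviations}\label{secLD}

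By \eqref{expUB} and Markov's inequality, for $0\le\theta<\kappa$ and all $b,T>0$,
\begin{equation}\label{tailUB}
P[I_T\ge b^q]\le e^{-\theta b+CT^{1/q}},\qquad P[Q_T\ge b^q]\le e^{-q\theta b+qCT^{1/q}},
\end{equation}
where $C=C(d,\theta)$.

\begin{proof}[Proof of Theorem~\ref{VLD}]
Let $0\le\theta<\kappa<\gamma$. Since $1\ll b_T\ll T$, Lemma~\ref{lower} applies with $b=b_T$ for large $T$. Together with \eqref{tailUB}, it gives
\[
-\gamma\le\frac1{b_T}\log P[I_T\ge b_T^q]\le-\theta+C\,\frac{T^{1/q}}{b_T},
\]
and the same bounds for $\frac1{qb_T}\log P[Q_T\ge b_T^q]$. Let $T\to\infty$, and then let $\theta$ and $\gamma$ tend to $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LD}]
Take $b=(Ty)^{1/q}$, so that $1\ll b\ll T$ for fixed $y>0$. The lower bound follows from \eqref{tailLB} on letting $\gamma$ decrease to $\kappa$. By \eqref{tailUB} with $\theta=(1-\eta/2)\kappa$,
\[
T^{-1/q}\log P[I_T\ge Ty]\le C-(1-\eta/2)\kappa y^{1/q}.
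\]
This is at most $-(1-\eta)\kappa y^{1/q}$ as soon as $y\ge y_0:=(2C/(\eta\kappa))^q$.
\end{proof}

\begin{Remark}
The relation between $q$ and $d$ was used only to know that $\kappa>0$. The same proofs therefore apply to every $q\ge\frac d{d-2}$, with $\kappa$ defined by the infimum in \eqref{kappa}.
\end{Remark}

\end{document}
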